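# The Quillen, Varchenko–Gelfand and Kalinin filtrations over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaw and Yuen proved that three filtrations of the mod 2 tope space of an oriented matroid coincide, and observed that two of them break down over $\mathbb Z$. We extend their theorem to every commutative coefficient ring and every loopless conditional oriented matroid, realizable or not. The main step is to construct an $O(2)$-space whose circle-fixed points are the topes and whose reflection-fixed set is the Salvetti complex. Its integral circle-equivariant cohomology is the Rees algebra of the Varchenko–Gelfand filtration. We also compute the two naive integral filtrations, and show that the involution on the Salvetti complex alone cannot give an integral theorem.

## 1. Introduction

### 1.1. Setting

Let $E$ be a finite ordered set. Order the sign vectors $X\in\{+,-,0\}^E$ coordinatewise by $0<\pm$. Write $z(X)$ for the zero set of $X$. The composition $X\circ X'$ equals $X$ off $z(X)$ and $X'$ on $z(X)$.

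A *conditional oriented matroid* (COM) [BCK] is a nonempty set $\mathcal L$ of sign vectors such that, for all $X,X'\in\mathcal L$:

* $X\circ(-X')\in\mathcal L$;
* if $X_e=-X'_e\ne0$, then some member of $\mathcal L$ vanishes at $e$ and agrees with $X\circ X'$ wherever $X$ and $X'$ do not have opposite nonzero signs.

A COM is closed under composition. Oriented matroids are the COMs containing $0$. Other examples are affine oriented matroids and the *realizable* COMs, which come from affine arrangements restricted to convex open sets.

Throughout, $\mathcal L$ is a *loopless* COM, meaning that its set of topes $\mathcal T=\mathcal L\cap\{\pm\}^E$ is nonempty. The letter $R$ denotes a commutative ring.

For $S\subseteq E$, put $h_S(T)=1$ if $T$ is positive on $S$ and $h_S(T)=0$ otherwise, and extend linearly. Let $P^p\subseteq\mathbb Z^{\mathcal T}$ be the span of the $h_S$ with $|S|\le p$. The *dual Varchenko–Gelfand filtration* and its leading-term maps are
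$$
P_p=\{\gamma\in R[\mathcal T]: h_S(\gamma)=0\text{ for }|S|<p\},\qquad
a_p(\gamma)=\sum_{|S|=p}h_S(\gamma)\,y^S .
$$
Here $y^S=\prod_{e\in S}y_e$ in commuting variables $y_e$. Thus $P_{p+1}=P_p\cap\ker a_p$.

### 1.2. Previous results

Shaw and Yuen [SY, Theorems A and B] proved that, for an oriented matroid and $R=\mathbb F_2$, the filtration $P_\bullet$ equals a filtration built from Quillen's augmentation filtration and also equals Kalinin's filtration for the Salvetti complex. The associated maps agree as well. They observed that over $\mathbb Z$ the Quillen filtration does not stabilise and Kalinin's construction becomes ambiguous.

For realizable objects there is an integral topological interpretation. Following Proudfoot's mod 2 result [Pr], Moseley [Mo] considered the complement of a real arrangement tensored with $\mathbb R^3$. He identified its rational circle-equivariant cohomology with the Rees algebra of $P^\bullet$. Dorpalen-Barry, Proudfoot and Wang [DPW] extended this to $\mathbb Z$ and to realizable COMs. For arbitrary COMs they gave algebraic presentations, without a space.

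For arbitrary oriented matroids, Coron and Lyskov [CL] recently computed the ordinary cohomology of all higher complements, extending [GR, BZ]. They also obtained a categorical circle action at the level of Deligne groupoids. Delucchi and Falk [DF] gave a model of the Salvetti complex with a natural $\mathbb Z/4$-action. Salvetti complexes of COMs are treated in [DDP].

To my knowledge, a counterpart of Moseley's circle action has not been constructed without realizability. We construct one.

### 1.3. Results

Write $\mathbb S^k\subset\mathbb R\times\mathbb R^k$ for the unit sphere, and identify its poles $(\pm1,0)$ with the signs $\pm$. The group $O(2)$ acts on $\mathbb S^2$ through the factor $\mathbb R^2=\mathbb C$, and diagonally on $(\mathbb S^2)^E$.

For $k\geq1$, fix a generator $\eta\in H^k(\mathbb S^k;\mathbb Z)$. Let $\eta_S$ be the ordered product of its pullbacks from the coordinates in $S$. The family $\mathcal N$ of no-broken-circuit (NBC) sets of $\mathcal L$ is defined in Section 2.

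**Theorem 1.** *There is a canonical compact semialgebraic $O(2)$-invariant set $W\subseteq(\mathbb S^2)^E$ attached to $\mathcal L$ with the following properties.*

1. *The circle $SO(2)$ has fixed set $\mathcal T$ and acts freely elsewhere. The reflection-fixed set $W\cap(\mathbb S^1)^E$ is the Salvetti complex $\mathrm{Sal}$ of $\mathcal L$. The half-turn acts on it as the usual conjugation $c$.*
2. *Each of $H^*(W;\mathbb Z)$ and $H^*(\mathrm{Sal};\mathbb Z)$ is free with basis $\{\eta_S:S\in\mathcal N\}$.*
3. *Restriction to the fixed points gives a ring isomorphism*
$$H^*_{SO(2)}(W;\mathbb Z)\cong\bigoplus_{p\geq 0}u^pP^p\subseteq\mathbb Z^{\mathcal T}[u],\qquad \deg u=2.$$
*Consequently $H^{2*}(W;\mathbb Z)\cong\bigoplus_pP^p/P^{p-1}$.*

We now define the other two filtrations over $R$.

**The Kalinin filtration.** We use normalised singular chains. Let $J:C_n(W;R)\to C_{n+1}(W;R)$ sweep a chain once around the circle action (see Section 5). Put $K_0=R[\mathcal T]$ and $bv_0(\gamma)=[\gamma]$. For $p\ge1$, let $K_p$ consist of those $\gamma\in R[\mathcal T]$ for which there are chains $\beta_1,\dots,\beta_p$ with
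$$
\partial\beta_1=\gamma,\qquad \partial\beta_{i+1}=J\beta_i\quad(1\le i<p). \tag{1}
$$
The *Viro map* is $bv_p(\gamma)=[J\beta_p]\in H_{2p}(W;R)$.

Replacing $(W,J,R)$ by $(\mathrm{Sal},1+c,\mathbb F_2)$ gives the original Kalinin filtration used in [SY]. Its Viro map takes values in $H_p(\mathrm{Sal};\mathbb F_2)$. In either case, for a homology class $\zeta$ put
$$\iota(\zeta)=\sum_S\langle\eta_S,\zeta\rangle\, y^S.$$

**The Quillen filtration.** A *flag* is a chain $X_0>X_1>\dots>X_r$ in $\mathcal L$, with $r\ge0$, such that $z(X_i)$ has rank $i$ (see Section 2). In particular $X_0$ is a tope. Put $B_i=z(X_i)\setminus z(X_{i-1})$.

For $v\in\{0,1\}^r$, let $\kappa(v)$ be $X_0$ with its signs reversed on those $B_i$ for which $v_i=1$. This is a tope, because
$$\kappa(v)=X_r\circ\big((-1)^{v_r}X_{r-1}\big)\circ\dots\circ\big((-1)^{v_1}X_0\big).$$
Regard $R[\{0,1\}^r]$ as a submodule of the group ring $R[\mathbb Z^r]=R[t_1^{\pm1},\dots,t_r^{\pm1}]$, and let $I$ be the augmentation ideal. Define
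$$Q_p=\sum_{\text{flags}}\kappa\big(R[\{0,1\}^r]\cap I^p\big).$$
With $d_i=1-t_i$ we have $\bigoplus_p I^p/I^{p+1}=R[d_1,\dots,d_r]$. On each summand of $Q_p$, define $q_p$ by taking the class in $I^p/I^{p+1}$ and substituting
$$d_i\longmapsto \ell_i=\sum_{e\in B_i}(X_0)_e\,y_e .$$
For an oriented matroid and $R=\mathbb F_2$, these are the Quillen filtration and maps of [SY], as we check in Section 2.

**Theorem 2 (main theorem).** *For every loopless COM, every commutative ring $R$ and every $p\geq0$,*
$$Q_p=P_p=K_p .$$
*These modules are free and are obtained from the case $R=\mathbb Z$ by extension of scalars. The maps $q_p$ and $bv_p$ are well defined, and, with $\eta$ oriented as in Section 5,*
$$q_p=a_p=\iota\circ bv_p .$$
*The map $bv_p$ induces an isomorphism $K_p/K_{p+1}\cong H_{2p}(W;R)$.*

*For $R=\mathbb F_2$, the same statements hold for the original Kalinin filtration of $(\mathrm{Sal},c)$, with $H_p(\mathrm{Sal};\mathbb F_2)$ in place of $H_{2p}(W;R)$.*

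Taking $R=\mathbb F_2$ and $0\in\mathcal L$ recovers [SY, Theorem A] and the comparison of the Viro and Quillen maps in [SY, Theorem B]. For oriented matroids, the integral equality $Q_p=P_p$ is a reformulation of the known generation of $P_p$ by flag chains [VG, SY]. The principal new content is the space $W$, the integral equality with $K_p$ without realizability, and the extension of the whole comparison to COMs.

The last theorem explains why the definitions had to change. Let $Q^\flat_p\subseteq\mathbb Z[\mathcal T]$ be defined like $Q_p$, but using the augmentation ideal of $\mathbb Z[(\mathbb Z/2)^r]$. Let $K_p^\flat$ be defined using integral chains of $\mathrm{Sal}$ with
$$\partial\beta_1=\gamma,\qquad\partial\beta_{i+1}=\beta_i+(-1)^ic\beta_i\quad(1\le i<p).$$

**Theorem 3.** *Over $\mathbb Z$, for $p\ge1$,*
$$Q_p^\flat=\sum_{j=1}^p2^{p-j}P_j,\qquad K_p^\flat=P_p+2P_1 .$$
*If $2\ne0$ in $R$, then $P_2$ is not in general preserved by the homeomorphisms of $\mathrm{Sal}$ commuting with $c$. Hence no construction intrinsic to $(\mathrm{Sal},c)$ can produce $P_\bullet$ over such a ring.*

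## 2. Combinatorial preliminaries

We use the following known facts.

* **(F1)** Restrictions $\mathcal L|F=\{X|_F:X\in\mathcal L\}$ of a COM are COMs, and the order complex of a COM is contractible [BCK, Lemma 1 and Proposition 15]; see also [DDP, Proposition 2.2].
* **(F2)** A loopless oriented matroid has as many topes as NBC sets (Zaslavsky, Las Vergnas; see [BLSWZ, §4.6] and [Bj, §7.4]). Here a broken circuit is a circuit with its least element removed.

For any sign vector $D$, the set $\mathcal L_{\ge D}=\{X\in\mathcal L:X\ge D\}$ satisfies both COM axioms. By (F1),
$$\mathcal L_{\ge D}\text{ is empty or contractible.}\tag{2}$$

A *flat* is a set $F=z(X)$ with $X\in\mathcal L$. The restriction $\mathcal L|F$ contains $0$, so it is a loopless oriented matroid. Its tope set is $\mathcal T|F$, and its rank is called the rank of $F$. Since $z(X\circ X')=z(X)\cap z(X')$, flats are closed under intersection, and the flats of $\mathcal L|F$ are the flats of $\mathcal L$ contained in $F$.

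Let $\mathcal N$ consist of the sets that are NBC in $\mathcal L|F$ for some flat $F$. In a matroid, a subset of a flat is NBC if and only if it is NBC in the restriction to that flat. Therefore the members of $\mathcal N$ contained in any given flat $F$ are exactly the NBC sets of $\mathcal L|F$.

The products $d_A=\prod_{i\in A}d_i$, for $A\subseteq\{1,\dots,r\}$, form a basis of $R[\{0,1\}^r]$. They give distinct monomials in $\bigoplus I^p/I^{p+1}$. Hence
$$R[\{0,1\}^r]\cap I^p=\operatorname{span}\{d_A:|A|\ge p\}.\tag{3}$$

In $\mathbb F_2[(\mathbb Z/2)^r]$ we have $d_i^2=0$, so the same elements span the $p$-th power of its augmentation ideal. In an oriented matroid, every flag extends to one ending at $0$, and the cubes of these complete flags are the affine spaces $\mathcal T_{\mathcal F}$ of [SY]. So our $Q_p$ and $q_p$ specialise to theirs, with $y^S$ read as $\bigwedge_{e\in S}\mathbf e_e$.

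**Lemma 4.** *We have $Q_p\subseteq P_p$, and $q_p=a_p|_{Q_p}$. In particular, $q_p$ is well defined.*

*Proof.* For a tope $T$ we have $\sum_Sh_S(T)y^S=\prod_{T_e=+}(1+y_e)$. Fix a flag, and let $E^\pm$ be the positive and negative parts of $X_0$. Summing over the vertices of the cube gives
$$
\sum_Sh_S(\kappa(d_A))\,y^S=
\prod_{e\in E^+\setminus\bigcup_{i\in A}B_i}(1+y_e)\cdot
\prod_{i\in A}\Big(\prod_{e\in B_i\cap E^+}(1+y_e)-\prod_{e\in B_i\cap E^-}(1+y_e)\Big).
$$
The right side is $\prod_{i\in A}\ell_i$ plus terms of degree greater than $|A|$. Now use (3). ∎

For $S=\{e_1>\dots>e_p\}\in\mathcal N$, let $F_i$ be the smallest flat containing $e_1,\dots,e_i$. Choose $X_p\in\mathcal L$ with zero set $F_p$. Successively obtain $X_{i-1}$ by composing $X_i$ with a member of $\mathcal L$ whose zero set is $F_{i-1}$. This produces a flag. Put
$$\gamma_S=\kappa(d_1\cdots d_p)\in Q_{|S|}.$$
The next lemma is the usual NBC triangularity; compare [SY, §§5–6].

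**Lemma 5.** *If $S,S'\in\mathcal N$ and $|S'|\le|S|$, then $h_{S'}(\gamma_S)$ is $\pm1$ for $S'=S$ and $0$ otherwise. Consequently, if $|\mathcal N|=|\mathcal T|$, then:*

1. *the $h_S$ with $S\in\mathcal N$ form a basis of $\mathbb Z^{\mathcal T}$, and those with $|S|\le p$ form a basis of $P^p$;*
2. *over every $R$, the $\gamma_S$ with $|S|\ge p$ form a basis of $P_p$, and $Q_p=P_p$.*

*Proof.* By the formula in Lemma 4, $h_{S'}(\gamma_S)$ is $\pm1$ if $S'$ is a transversal of $B_1,\dots,B_{|S|}$, and is $0$ otherwise.

A nonempty NBC set contains the least element of its closure, since otherwise the fundamental circuit of that element would yield a broken circuit. Thus $e_i=\min F_i$. If $S'$ is an NBC transversal, then $S'\cap F_i$ is an NBC basis of $F_i$, so it contains $e_i$. Hence $S'=S$.

The matrix $(h_{S'}(\gamma_S))$ is therefore triangular with diagonal entries $\pm1$. If $|\mathcal N|=|\mathcal T|$, it is a product of two square integer matrices, and both must be invertible over $\mathbb Z$. So the $h_S$ form a basis of $\mathbb Z^{\mathcal T}$ and the $\gamma_S$ form a basis of $R[\mathcal T]$.

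Suppose $0\neq\gamma=\sum r_S\gamma_S\in P_p$, and take $S$ of least size with $r_S\neq0$. Then $h_S(\gamma)=\pm r_S\ne0$, so $|S|\ge p$. Together with Lemma 4, this proves part 2.

Suppose $0\neq f=\sum r_Sh_S\in P^p$, and take $S$ of greatest size with $r_S\ne0$. Then $f(\gamma_S)=\pm r_S\neq0$. Since $\gamma_S\in P_{|S|}$, this forces $|S|\le p$, which proves part 1. ∎

By (F2), the hypothesis $|\mathcal N|=|\mathcal T|$ holds for oriented matroids. We will deduce it for all COMs in Section 4; compare the combinatorial count in [DPW].

## 3. Spaces over the order complex of $\mathcal L$

Sign vectors are the vertices of the barycentric subdivision of $[-1,1]^E$. We regard the order complex $|\mathcal L|$ as a subcomplex of this subdivision. If $x$ lies in the open simplex $\sigma$ of a chain with least element $X$, then
$$F(x):=\{e:|x_e|<1\}=z(X).$$
We also denote this flat by $F(\sigma)$.

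Fix $k\ge1$. A *system* $Y$ assigns to each flat $F$ a nonempty compact semialgebraic set $Y_F\subseteq(\mathbb S^{k-1})^F$, such that coordinate projection maps $Y_F$ into $Y_{F'}$ whenever $F'\subseteq F$. Define
$$
\widehat Y=\Big\{\big(x_e,\sqrt{1-x_e^2}\,\varphi_e\big)_{e\in E}\ :\ x\in|\mathcal L|,\ \varphi\in Y_{F(x)}\Big\}\subseteq(\mathbb S^k)^E,
$$
where the second coordinate is $0$ for $e\notin F(x)$.

This set is the union of the images of the sets $\bar\sigma\times Y_{F(\sigma)}$, so it is compact and semialgebraic. The projection $\pi:\widehat Y\to|\mathcal L|$ satisfies $\pi^{-1}(\sigma)\cong\sigma\times Y_{F(\sigma)}$.

Let $\omega_S$ denote the class $\eta_S$ for $\mathbb S^{k-1}$ when $k\ge2$, and the degree-zero class $h_S$ when $k=1$.

**Proposition 6.** *Suppose that, for every flat $F$, the group $H^*(Y_F;\mathbb Z)$ is free with basis $\{\omega_S:S\in\mathcal N,\ S\subseteq F\}$. Then $H^*(\widehat Y;\mathbb Z)$ is free with basis $\{\eta_S:S\in\mathcal N\}$.*

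*Proof.* For $S\in\mathcal N$, consider the open set $U_S=\{x\in|\mathcal L|:S\subseteq F(x)\}$. The map $\varphi|_S$ is continuous on $\pi^{-1}(U_S)$, so $\omega_S$ defines a cohomology class there.

For a locally closed union $\Lambda$ of open simplices of $|\mathcal L|$, define a map on compactly supported cohomology:
$$
\Psi_\Lambda:\bigoplus_{S\in\mathcal N}H_c^{*-(k-1)|S|}(\Lambda\cap U_S)\longrightarrow H_c^*(\pi^{-1}\Lambda).
$$
On the summand indexed by $S$, it is pullback along the proper map $\pi$, followed by right multiplication by $\omega_S$ and extension by zero. These operations commute with the long exact sequences of open–closed decompositions of $\Lambda$.

If $\Lambda=\sigma$ is one open simplex, then $\sigma\cap U_S$ equals $\sigma$ when $S\subseteq F(\sigma)$ and is empty otherwise. So $\Psi_\sigma$ is an isomorphism by the hypothesis and the Künneth formula. By induction on the number of simplices and the five lemma, $\Psi_{|\mathcal L|}$ is an isomorphism.

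We next compute $H_c^*(U_S)$. The set $S$ is independent in an oriented matroid $\mathcal L|F$, so restriction $\mathcal L\to\{+,-,0\}^S$ is surjective. The preimage of the set of elements above $D$ is $\mathcal L_{\ge D}$, where $D$ is extended by zero. It is nonempty, hence contractible by (2).

By Quillen's fibre lemma, this restriction map is a homotopy equivalence. So is the part of it lying over the nonzero sign vectors. The realisations of these two maps form the coordinate projection of pairs
$$\big(|\mathcal L|,\ |\mathcal L|\setminus U_S\big)\longrightarrow\big([-1,1]^S,\ \partial[-1,1]^S\big).$$
Hence $H_c^*(U_S)\cong\mathbb Z$, generated by the pullback of a generator $\theta\in H_c^{|S|}((-1,1)^S)$.

Finally, $\theta\times\omega_S$ is a compactly supported class of top degree and total integral $\pm1$ on the open subset $((-1,1)\times\mathbb S^{k-1})^S$ of $(\mathbb S^k)^S$. Its extension by zero is $\pm\eta_S$. The preimage of this open subset in $\widehat Y$ is $\pi^{-1}(U_S)$. By naturality, $\Psi_{|\mathcal L|}$ sends the generator of $H_c^*(U_S)$ to $\pm\eta_S$. ∎

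**The Salvetti complex.** The Salvetti complex of $\mathcal L$ [DDP] has as vertices the pairs $(X,T)\in\mathcal L\times\mathcal T$ with $X\le T$. Its simplices are
$$\{(X_i,X_i\circ T):0\le i\le n\},\qquad X_0<\dots<X_n,\quad T\ge X_0 .$$
Its conjugation is $c(X,T)=(X,X\circ(-T))$.

Take $k=1$ and $Y_F=\mathcal T|F$. Send the point of the above simplex with barycentric coordinates $\lambda_i$ to
$$\big(x_e,\sqrt{1-x_e^2}\,T_e\big)_e,\qquad x=\sum\lambda_iX_i.$$
This is compatible with faces. It is a bijection onto $\widehat Y$, because the topes above $X_0$ correspond bijectively to $\mathcal T|z(X_0)$. By compactness it is a homeomorphism.

From now on we identify $\mathrm{Sal}=\mathrm{Sal}(\mathcal L)$ with this subset of $(\mathbb S^1)^E\subset\mathbb C^E$. Then $c$ is complex conjugation. Lemma 5 and (F2), applied to each $\mathcal L|F$, verify the hypothesis of Proposition 6. We obtain:

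**Corollary 7.** *For every loopless COM, $H^*(\mathrm{Sal};\mathbb Z)$ is free with basis $\{\eta_S:S\in\mathcal N\}$.*

## 4. The circle action

Let $\mathcal M$ be a loopless oriented matroid on a set $F$. View $\mathbb S^1$ as the unit complex numbers. Call $\xi\in\mathbb S^1$ *generic* for $\varphi\in(\mathbb S^1)^F$ if the sign vector
$$\operatorname{sgn}_\xi(\varphi)=\big(\operatorname{sign}\operatorname{Re}(\bar\xi\varphi_e)\big)_{e\in F}$$
has no zero entry. Define the *phase space*
$$\Phi(\mathcal M)=\{\varphi\in(\mathbb S^1)^F:\operatorname{sgn}_\xi(\varphi)\text{ is a tope of }\mathcal M\text{ for every generic }\xi\}.$$

This set is semialgebraic, and it is compact because its complement is open. It is invariant under the diagonal action of $O(2)$ on $\mathbb C^F$. Restrictions of topes are topes, so coordinate projection maps $\Phi(\mathcal M)$ into $\Phi(\mathcal M|F')$. Since the negative of a tope is a tope, the real points of $\Phi(\mathcal M)$ are exactly the topes.

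The phase space is a combinatorial version of a closed coamoeba. It is a continuous counterpart of the tope-pair model of [DF], and the contractible posets in the next proof are the ones used there. A related cyclic structure on Garside nerves appears in [Be].

**Proposition 8.** *We have $\mathrm{Sal}(\mathcal M)\subseteq\Phi(\mathcal M)$, and this inclusion is a homotopy equivalence.*

*Proof.* Abbreviate the two spaces to $\mathrm{Sal}$ and $\Phi$.

*Step 1: containment.* Let $\varphi_e=x_e+i\sqrt{1-x_e^2}\,T_e$, with $x\in|\mathcal M|$ and $T$ a tope. Let $\xi=a+ib$ be generic. After perturbing $\xi$, we may assume that $0<|b|<1$ and that $|b|\ne|x_e|$ for all $e$.

Let $X_e=\operatorname{sign}x_e$ if $|x_e|>|b|$, and $X_e=0$ otherwise. Then $X$ is a vertex of the simplex carrying $x$, so $X\in\mathcal M$. We have
$$\operatorname{Re}(\bar\xi\varphi_e)=ax_e+b\sqrt{1-x_e^2}\,T_e,\qquad a^2x_e^2-b^2(1-x_e^2)=x_e^2-b^2.$$
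Therefore
$$\operatorname{sgn}_\xi(\varphi)=(\operatorname{sign}(a)X)\circ(\operatorname{sign}(b)T),$$
which is a tope.

*Step 2: one cell.* Give $\mathbb S^1$ the cell structure with vertices $\pm1$ and two edges, and give the torus the product structure. A closed cell $\Gamma$ is specified by a sign vector $D$ and a vector $A\in\{\pm\}^F$ with $A\ge D$. Its points are
$$\varphi_e=D_e\quad(e\notin z(D)),\qquad \varphi_e=A_e\exp(i\theta_e),\ \ 0\le\theta_e\le\pi\quad(e\in z(D)).$$
We claim that if the open cell meets $\Phi$, then both $\Gamma\cap\Phi$ and $\Gamma\cap\mathrm{Sal}$ are contractible.

For $s>0$, let $A_s(\theta)$ be $A$ with its signs reversed on $\{e\in z(D):\theta_e>s\}$. If $s\in(0,\pi)$ differs from all the $\theta_e$ and $\xi=\exp(i(s-\pi/2))$, then $\operatorname{sgn}_\xi(\varphi)=A_s(\theta)$. Up to negation and small perturbation, these are all the generic directions. Thus $\varphi\in\Phi$ if and only if $A_s(\theta)$ is a tope for all such $s$.

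Suppose the open cell meets $\Phi$. Taking $s$ close to $\pi$ at a point of the intersection shows that $A$ is a tope. For $0<\lambda\le1$ we have $A_s(\lambda\theta)=A_{s/\lambda}(\theta)$, and this equals $A$ when $s/\lambda\ge\pi$. Also $A_s(0)=A$. So $\Gamma\cap\Phi$ is star-shaped about $\theta=0$, hence contractible.

Taking real parts embeds $\Gamma\cap\mathrm{Sal}$ in $|\mathcal M_{\ge D}|$. This map is onto, since the point of $\Gamma$ over $x\in|\mathcal M_{\ge D}|$ is $(x_e+i\sqrt{1-x_e^2}\,A_e)_e$ and $A$ is a tope. As $A\in\mathcal M_{\ge D}$, the space $\Gamma\cap\mathrm{Sal}$ is contractible by (2).

*Step 3: gluing.* We show that $G\cap\mathrm{Sal}\hookrightarrow G\cap\Phi$ is a homotopy equivalence for every subcomplex $G$ of the torus, by induction on the number of cells. The empty case is trivial.

Remove a maximal open cell from $G$, so that $G=G'\cup\Gamma$ with $G'\cap\Gamma=\partial\Gamma$. If the open cell misses $\Phi$, then neither space changes when we pass from $G'$ to $G$. Otherwise the inclusion is an equivalence over $\Gamma$ by Step 2, and over $G'$ and $\partial\Gamma$ by induction. Inclusions of compact semialgebraic sets are cofibrations, so the gluing lemma gives an equivalence over $G$. ∎

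**Proof of Theorem 1.** Take $k=2$ and define
$$W=\widehat Y,\qquad Y_F=\Phi(\mathcal L|F).$$
This set is $O(2)$-invariant because each $Y_F$ is.

(1) A point of $W$ has trivial stabiliser in $SO(2)$ unless $|x_e|=1$ for all $e$. The latter happens exactly when $x$ is a tope. A point is fixed by complex conjugation exactly when $\varphi$ is real, that is, when $\varphi\in\mathcal T|F(x)$. These points form $\mathrm{Sal}$. The half-turn negates $\varphi$, so it acts on $\mathrm{Sal}$ as $c$.

(2) The statement for $\mathrm{Sal}$ is Corollary 7. That corollary and Proposition 8, applied to each $\mathcal L|F$, verify the hypothesis of Proposition 6 for $W$.

Before proving (3), we count topes. The cohomology of $W$ lies in even degrees, so $\chi(W)=|\mathcal N|$. If $e\in F$, then $Y_F\cong\mathbb S^1\times\{\varphi\in Y_F:\varphi_e=1\}$, so $\chi(Y_F)=0$. Add up the compactly supported Euler characteristics of the pieces $\sigma\times Y_{F(\sigma)}$. Only the simplices with $F(\sigma)=\varnothing$ contribute, and these are the topes. Hence
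$$|\mathcal N|=|\mathcal T|,\tag{4}$$
and the conclusions of Lemma 5 hold for every loopless COM.

(3) Let $\tilde\eta\in H^2_{SO(2)}(\mathbb S^2;\mathbb Z)$ be the equivariant class of the pole $+$, with sign chosen so that it lifts $\eta$. It restricts to a generator $u$ of $H^2(BSO(2);\mathbb Z)$ at $+$, and to $0$ at $-$.

By (2) and the Leray–Hirsch theorem, the products $\tilde\eta_S$ with $S\in\mathcal N$ form a $\mathbb Z[u]$-basis of $H^*_{SO(2)}(W;\mathbb Z)$. They restrict on $\mathcal T$ to the elements $u^{|S|}h_S$. By Lemma 5, these form a $\mathbb Z[u]$-basis of $\bigoplus_p u^pP^p$. This proves the first isomorphism, and setting $u=0$ gives the second. ∎

**Remark.** The space $W$ has the expected homotopy type. By construction it is the homotopy colimit of $X\mapsto\Phi(\mathcal L|z(X))$ over $\mathcal L$. Proposition 8 lets us replace $\Phi$ by $\mathrm{Sal}$ in this diagram. Thomason's theorem [Th] then identifies its homotopy type with that of the third Salvetti poset, whose elements are the chains $X\le X'\le T$ ending in a tope. For an oriented matroid, this poset models the third complement of a representing pseudohyperplane arrangement [CL].

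## 5. The Kalinin filtration

### 5.1. The sweep operator

The following chain-level formalism is standard in equivariant cohomology; see [Fr]. We verify the identities that we need.

Let $Z$ be a space with a circle action, and let $\lambda$ be the singular 1-simplex $t\mapsto\exp(2\pi it)$. For a chain $s$ in $Z$, let $Js$ be the image under the action of the Eilenberg–Zilber shuffle product $\lambda\times s$. On an $n$-simplex this is the prism operator of the full rotation:
$$Js=\sum_{i=0}^n(-1)^i[v_0,\dots,v_i,w_i,\dots,w_n].$$
Both ends $[v_0,\dots,v_n]$ and $[w_0,\dots,w_n]$ of the prism map to $s$.

Since $\partial\lambda=0$, we have $\partial J+J\partial=0$. The Pontryagin square of $\lambda$ is zero as a chain, because its two shuffles are equal by commutativity and have opposite signs. Associativity of the shuffle product then gives $J^2=0$. Finally, $J$ kills fixed points, because their sweeps are degenerate. It follows that every $J\beta_i$ in (1) is a cycle, including $J\beta_p$.

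Let $\delta$ and $J^*$ be the transposes of $\partial$ and $J$. For the Alexander–Whitney product and a cochain $\alpha$ of degree $m$,
$$J^*(\alpha\smile\alpha')=J^*\alpha\smile\alpha'+(-1)^m\alpha\smile J^*\alpha'.\tag{5}$$
Indeed, evaluate $\alpha\smile\alpha'$ on the prism formula. The terms with $i<m$ give the first summand, and those with $i\ge m$ give the second.

### 5.2. The calculation in a product of spheres

We treat two cases together:

* $k=2$, with $R$ arbitrary and $J$ the sweep operator;
* $k=1$, with $R=\mathbb F_2$ and $J=1+c$.

In the second case too, $J$ anticommutes with $\partial$, squares to zero and kills fixed points.

Let $\mu$ be a meridian of $\mathbb S^k$ from the pole $-$ to the pole $+$. In both cases $J\mu$ is a fundamental cycle. We orient $\eta$ so that $\langle\eta,J\mu\rangle=1$.

**Lemma 9.** *Let $\gamma\in R[\{\pm\}^E]$, and let $\beta_1,\dots,\beta_p$ be any chains in $(\mathbb S^k)^E$ satisfying (1). Then*
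$$\langle\eta_S,J\beta_p\rangle=h_S(\gamma)\qquad\text{for }|S|=p.$$

*Proof.* Choose a cocycle $\alpha$ on $\mathbb S^k$ representing $\eta$. The 1-cocycle $J^*\alpha$ is exact. For $k=2$ this holds because $H^1(\mathbb S^2;R)=0$, and for $k=1$ because $c^*\eta=\eta$ mod 2. Write $J^*\alpha=\delta g$, where the 0-cochain $g$ satisfies $g(-)=0$. Then
$$g(+)=\langle\delta g,\mu\rangle=\langle\alpha,J\mu\rangle=1.$$

We also have $J^*g=0$. For $k=2$ this holds by degree. For $k=1$ we have $\delta J^*g=(J^*)^2\alpha=0$, so $J^*g$ is constant, and it vanishes at the poles.

Adjoin a variable $u$ to the cochain ring of $(\mathbb S^k)^E$. For $k=2$ let $u$ be central. For $k=1$ impose $uf=(c^*f)u$ for every cochain $f$. Define
$$\nabla(fu^j)=(\delta f)u^j-(J^*f)u^{j+1}.$$
For $k=2$, this is a graded derivation by (5). For $k=1$, it is a derivation because $\nabla=\delta+[u,\,\cdot\,]$ in characteristic 2.

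Let $\alpha_e,g_e$ be the pullbacks of $\alpha,g$ from the coordinate $e$. Each $\alpha_e+g_eu$ is killed by $\nabla$. Hence so is the ordered product
$$\prod_{e\in S}(\alpha_e+g_eu)=\sum_{j=0}^pf_ju^{p-j}.$$
Comparing coefficients gives $J^*f_j=\delta f_{j-1}$ for $1\le j\le p$. The cochain $f_p$ represents $\eta_S$, and $f_0=\prod_{e\in S}g_e$ agrees with $h_S$ on $\{\pm\}^E$. Now
$$\langle f_j,J\beta_j\rangle=\langle\delta f_{j-1},\beta_j\rangle=\langle f_{j-1},\partial\beta_j\rangle .$$
Applying this and (1) for $j=p,\dots,1$ yields $\langle f_p,J\beta_p\rangle=\langle f_0,\gamma\rangle=h_S(\gamma)$. ∎

### 5.3. Proof of Theorem 2

By (4) and Lemma 5, the module $Q_p=P_p$ has basis $\{\gamma_S:S\in\mathcal N,\ |S|\ge p\}$ over every $R$. This gives freeness and compatibility with extension of scalars. Lemma 4 gives $q_p=a_p$.

Let $Z=W$ if $k=2$, and $Z=\mathrm{Sal}$ if $k=1$. By Theorem 1(2) and universal coefficients, $H_{kp}(Z;R)$ is free, with basis dual to $\{\eta_S:S\in\mathcal N,\ |S|=p\}$. In particular, $\iota$ is injective.

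Let $\gamma\in K_p$ with $p\geq1$, and choose any chains in $Z$ satisfying (1). The inclusion $Z\subseteq(\mathbb S^k)^E$ is equivariant, so Lemma 9 gives
$$\iota[J\beta_p]=a_p(\gamma).$$
Thus $bv_p(\gamma)$ is independent of the chosen chains, and $\iota\circ bv_p=a_p$ on $K_p$. The same identity is immediate for $p=0$.

By (1) and the injectivity of $\iota$,
$$K_{p+1}=\ker bv_p=K_p\cap\ker a_p .$$
Since $K_0=P_0$, induction gives $K_p=P_p$ for all $p$.

Finally, by Lemma 5, the classes $bv_p(\gamma_S)$ with $|S|=p$ are, up to sign, the basis dual to the $\eta_S$. So $bv_p$ is surjective and induces $K_p/K_{p+1}\cong H_{kp}(Z;R)$. ∎

Shaw and Yuen use mod 2 cellular chains of $\mathrm{Sal}$. Subdivision maps these equivariantly and quasi-isomorphically to singular chains. The proof above therefore applies to them unchanged, and gives the same filtration and maps.

Applying Theorem 2 to the initial matroids of an oriented matroid also shows that the filtration of the integral sign cosheaf in [SY, Theorem C] is, on every stalk, both the Quillen and the Kalinin filtration.

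## 6. Proof of Theorem 3

**The filtration $Q^\flat$.** In $\mathbb Z[(\mathbb Z/2)^r]$ we have $d_i^2=2d_i$. The $p$-th power of the augmentation ideal is spanned by the monomials in the $d_i$ of degree at least $p$. A monomial of degree $m$ with support $A$ equals $2^{m-|A|}d_A$. Hence this power is spanned by
$$2^{\max(p-|A|,0)}d_A,\qquad A\ne\varnothing .$$
Summing over flags and using (3) and Theorem 2 gives
$$Q_p^\flat=\sum_{j=1}^p2^{p-j}Q_j=\sum_{j=1}^p2^{p-j}P_j.$$

**The filtration $K^\flat$.** Let $\bar\gamma$ denote the reduction of $\gamma$ modulo 2, and let $\bar P_p$ be the filtration over $\mathbb F_2$. The basis $\{\gamma_S\}$ shows that
$$P_p+2P_1=\{\gamma\in P_1:\bar\gamma\in \bar P_p\}.$$

If $\gamma\in K_p^\flat$, then $\gamma$ is a boundary, so it lies in $P_1$. Reducing the chains $\beta_i$ modulo 2 and applying Theorem 2 gives $\bar\gamma\in\bar P_p$.

Conversely, let $\gamma\in P_1$ with $\bar\gamma\in\bar P_p$. The space $\mathrm{Sal}$ is connected by Corollary 7, so $\beta_1$ exists. Suppose $\beta_1,\dots,\beta_i$ have been chosen, with $i<p$. Then
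$$\zeta=\beta_i+(-1)^ic\beta_i$$
is a cycle, because $c\gamma=\gamma$ and $(1+c)(1-c)=0$. Its mod 2 class is $bv_i(\bar\gamma)$, which vanishes by Theorem 2. Hence $[\zeta]=2[\zeta']$ for some integral cycle $\zeta'$.

By Corollary 7, $H_i(\mathrm{Sal};\mathbb Z)$ injects into $H_i((\mathbb S^1)^E;\mathbb Z)$, so $c$ acts on it by $(-1)^i$. Replacing $\beta_i$ by $\beta_i-\zeta'$ leaves $\partial\beta_i$ unchanged and replaces $[\zeta]$ by $[\zeta]-2[\zeta']=0$. So $\beta_{i+1}$ exists. By induction, $\gamma\in K_p^\flat$.

**Non-invariance.** Take $\mathcal L=\{+,-,0\}^2$, so that $\mathrm{Sal}=\mathbb S^1\times\mathbb S^1$. The homeomorphism $(w_1,w_2)\mapsto(w_1,w_1w_2)$ commutes with $c$. It sends
$$(++)-(+-)-(-+)+(--)\in P_2$$
to
$$(++)-(+-)-(--)+(-+).$$
The function $h_{\{2\}}$ takes the value $2$ on the second element. So that element is not in $P_2$ when $2\neq0$ in $R$. ∎
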